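# The number of invariants needed to decide local unitary equivalence of qubit states is typically twice the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For pure states of $L$ qubits with prescribed one-qubit spectra, Maciążek, Oszmaniec and Sawicki computed the dimension of the reduced space and took it as the number of invariant polynomials needed to decide local unitary (LU) equivalence. We show that the minimal number is asymptotically twice as large. For almost all spectra it equals $2^{L+2}-O(L^2 2^{2L/3})$. For all spectra satisfying the strict polygon inequalities it is at least $3/2-o(1)$ times the dimension. The lower bounds hold for arbitrary continuous invariants. They follow from a non-embedding theorem for certain singularities of the reduced space.

## I. Introduction

Let $\mathcal H=(\mathbb C^2)^{\otimes L}$, and let $K=PU(2)^{\times L}$ act on the space of pure states $\mathbb P(\mathcal H)$. The $K$-orbits are the LU equivalence classes. Write $\Psi$ for the map that sends a state to the spectra of its one-qubit density matrices. The classes with given spectra $\alpha$ form the *reduced space* $M_\alpha=\Psi^{-1}(\alpha)/K$. We ask for the smallest number $N(\alpha)$ of real invariant polynomials that distinguish all points of $M_\alpha$.

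Maciążek, Oszmaniec and Sawicki [1] found $\dim M_\alpha$ for every $\alpha$ and identified it with $N(\alpha)$; see also the review [2]. The dimension counts algebraically independent invariants, so it is a lower bound for $N(\alpha)$. Counts of this type go back to [3] and are still in use [4]. A separating family, however, must embed $M_\alpha$ in a Euclidean space, and the standard projection argument [5,6] guarantees only $N(\alpha)\le 2\dim M_\alpha+1$. To our knowledge, this factor of two has remained open.

In this paper we show that for almost all spectra the upper bound is asymptotically correct. There are two steps. First, we find points of $M_\alpha$ near which it is the quotient of a vector space by $(\mathbb Z/2)^k$, with $k$ large. Second, we prove that such a quotient needs almost twice its dimension to be embedded.

Several ideas come from earlier work. Non-embedding theorems were applied to state tomography in [7]. Over algebraically closed fields, lower bounds on separating sets were derived from singularities in [8]. For $k=1$, our second step is essentially a weak form of the non-immersion theorems of Astey and Davis for real projective spaces [9,10], and we follow their use of generalized Euler classes. Flag decompositions of representations of $(\mathbb Z/2)^k$ are used in [11]. The new parts are the induction on $k$ and its application to reduced spaces.

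## II. How far is the number of invariants from the dimension?

For three qubits and generic $\alpha$, the space $M_\alpha$ is a closed surface. It does not embed in the plane, so two invariants are not enough. Three suffice by [12]. Thus $N(\alpha)=3$, while $\dim M_\alpha=2$.

For many qubits the difference is much larger than one. Take $L=20$, with all one-qubit spectra equal to $\{\frac14,\frac34\}$. Then $\dim M_\alpha=2\,097\,070$, whereas Theorem 1 below, with $k=4$, gives
$$3\,919\,872<N(\alpha)\le 4\,194\,141 .$$

## III. Separating invariants and the reduced spaces $M_\alpha$

Invariant polynomials are real polynomials in the amplitudes of a normalized state and their conjugates, unchanged by $K$ and by the global phase. Let $p_l\in[0,\frac12]$ be the smaller eigenvalue of the $l$-th one-qubit density matrix. The possible spectra form the polytope given by the polygon inequalities $p_l\le\sum_{j\ne l}p_j$ [13].

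We recall the results of [1]. A qubit with $p_l=0$ factors out and can be deleted. If a polygon inequality is an equality, $M_\alpha$ is a point. In the remaining cases, for $L\ge5$,
$$\dim M_\alpha=2^{L+1}-4L-2-2\nu, \tag{1}$$
where $\nu$ is the number of maximally mixed qubits.

We call a set of qubits an *admissible block* if

1. $0<p_l<\sum_{j\ne l}p_j$ for each $l$ in the set, where the sum runs over the set;
2. the set has at least five elements whenever it contains a maximally mixed qubit.

Such a block has at least three elements, and a union of disjoint admissible blocks is admissible.

**Theorem 1.** *If the $L$ qubits can be partitioned into $k\ge1$ admissible blocks, then*
$$(2-2^{-k})\,2^{L+1}-(k+3)\,4^{k+1}L\;<\;N(\alpha)\;\le\;2\dim M_\alpha+1. \tag{2}$$
*The lower bound holds for every separating family of continuous invariants.*

**Corollary 2.**

*(a) If $L\ge5$, all $p_l>0$ and all polygon inequalities are strict, then $N(\alpha)>3\cdot2^L-64L$.*

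*(b) If $\max p_l/\min p_l=o(L)$, then $N(\alpha)/\dim M_\alpha\to2$ as $L\to\infty$. When all qubits are maximally mixed, $N(\alpha)=2^{L+2}-O(2^{4L/5})$.*

*(c) Outside a part of the polytope of relative volume $O(1/L)$, we have $N(\alpha)=2^{L+2}-O(L^22^{2L/3})$.*

*(d) The minimal number of polynomials separating all LU classes of $L$-qubit pure states is $2^{L+2}-O(L^22^{2L/3})$.*

The condition in (b) cannot be weakened to $O(L)$. For $p_2=\dots=p_L$ and $p_1=(L-1)p_2$, the space $M_\alpha$ is a point.

### A. The upper bound

Generators of the invariant ring separate the orbits of a compact group. They embed $M_\alpha$ in some $\mathbb R^s$ as a semialgebraic set. The directions of its secants form a set of dimension at most $2\dim M_\alpha$. If $s>2\dim M_\alpha+1$, we can project along another direction and keep the map injective. Repeating this gives the upper bound in (2).

The whole orbit space has dimension $2^{L+1}-3L-2$. The same argument separates it by $2^{L+2}-6L-3$ polynomials.

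### B. Derivation of Corollary 2

For (a), take $k=1$.

For (b), every set of at least $b=\max\{5,\lfloor\max p_l/\min p_l\rfloor+2\}$ qubits is admissible. Take $k=\lfloor L/b\rfloor$. Then $k\to\infty$ and $k\le L/5$, so (2) gives the claim. For maximally mixed qubits, $b=5$.

For (c), draw the $p_l$ uniformly from $[0,\frac12]$, order them decreasingly, and put $b=\lceil2\log_2L\rceil$. With probability $1-O(1/L)$ we have $p_1<\frac12$, $p_3>\frac14$ and $p_L>2^{-b-1}$. Group the qubits into consecutive triples. The first triple is admissible. In an inadmissible triple the largest entry is at least twice the smallest, so there are fewer than $b$ such triples.

Add these triples and the leftover qubits to the first triple, which stays admissible. After merging blocks if necessary, (2) applies with $k=\lfloor L/3\rfloor-b$. The spectra just described lie in the polytope, which is contained in the cube. Their relative volume in the polytope is therefore also $1-O(1/L)$.

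Part (d) follows from (c) and Section III A.

## IV. The local structure of $M_\alpha$

Let $A=(\mathbb Z/2)^k$, and let $V_m$ be the sum of $m$ copies of its complex regular representation. In this section we reduce Theorem 1 to the following statement, which is proved in Section V.

**Proposition 3.** *Let $k,m,\ell$ be positive integers with $2^km\le2^\ell$. If $f:V_m\to\mathbb R^q$ is continuous and its nonempty fibers are exactly the $A$-orbits, then*
$$q>(2^{k+2}-2)\,m-4^{k+1}(k\ell+1). \tag{3}$$

### A. States with a stabilizer of order two

**Lemma 4.** *An admissible block of $b$ qubits has a state with the prescribed spectra that is fixed by $\sigma_z^{\otimes b}$ and whose stabilizer in $PU(2)^{\times b}$ is exactly $\{1,\sigma_z^{\otimes b}\}$.*

*Proof.* By [14], the convex hull of the even-weight binary strings consists of the points $p\in[0,1]^b$ satisfying
$$\sum_{j\in J}(1-p_j)+\sum_{j\notin J}p_j\ge1\qquad\text{for all $J$ of odd size.}$$
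Our point satisfies all these conditions strictly. For $|J|=1$ this is admissibility, and for $|J|\ge3$ it follows from $p_j\le\frac12$. Hence $p=\sum_sw_s\,s$ for some probability weights $w_s>0$ on the even strings. Put
$$\psi=\sum_{s\text{ even}}\sqrt{w_s}\,e^{i\varphi_s}|s\rangle .$$
No two even strings differ in exactly one place. The one-qubit density matrices are therefore $\mathrm{diag}(1-p_j,p_j)$.

Let $g=(g_j)$ fix $[\psi]$. Suppose first that every $g_j=\mathrm{diag}(1,t_j)$ is diagonal. The strings of weights zero and two give $t_it_j=1$ for all $i\ne j$. Since $b\ge3$, it follows that $g\in\{1,\sigma_z^{\otimes b}\}$.

If $p_j<\frac12$, then $g_j$ is automatically diagonal. It remains to choose $w$ and $\varphi$ so that this also holds for maximally mixed qubits. In that case $b\ge5$.

We first choose $w$ so that no nonzero even string $h$ satisfies $w_{s+h}=w_s$ for all $s$. Given $h$, there is a set $J$ with $2\le|J|\le b-2$ that meets $h$ in an odd number of places. We can take $|J|=2$ unless $h=1\dots1$, in which case $b\ge6$ and we take $|J|=3$. Adding a small multiple of $(-1)^{|s\cap J|}$ to $w$ preserves the total mass and the marginals, and this function changes sign under translation by $h$. Thus each $h$ excludes only a proper affine subspace of the allowed weights.

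Next, for $j\ne i$, consider the correlation matrix $C_{ac}=\langle\sigma_a^{(j)}\sigma_c^{(i)}\rangle$. By parity it splits into the entry $C_{zz}$, which does not depend on $\varphi$, and an $xy$-block. This block has singular values $2\big||u|\pm|v|\big|$, where
$$u=\sum_s\overline{\psi_{11s}}\,\psi_{00s},\qquad v=\sum_s\overline{\psi_{10s}}\,\psi_{01s},$$
and the first two indices refer to qubits $j$ and $i$. The numbers $u$ and $v$ depend on disjoint sets of phases, and $|u|$ is not constant. So for generic $\varphi$ the eigenvalue $C_{zz}^2$ of $CC^{T}$ is simple, for all pairs at once.

The rotation of the Bloch sphere defined by $g_j$ commutes with $CC^T$, so it preserves the $z$-axis. Each $g_j$ is then diagonal or antidiagonal. Up to phases, $g$ acts on the basis by a translation $s\mapsto s+h$, and our choice of $w$ forces $h=0$. ∎

### B. Proof of the lower bound in (2)

Let $\psi$ be the tensor product of the states given by Lemma 4 for the $k$ blocks. Its stabilizer is the product of their stabilizers, that is, the group $A$ generated by the $k$ block parities. As a representation of $A$, the space $\mathcal H$ is $V_{2^{L-k}}$.

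Because the stabilizer is finite, the momentum map is a submersion along the orbit of $[\psi]$ [15]. The set $\Psi^{-1}(\alpha)$ is the preimage of an adjoint orbit of codimension $L+2\nu$. Near $K.[\psi]$ it is therefore a submanifold of that codimension.

By the slice theorem [16], a neighborhood of the corresponding point of $M_\alpha$ is homeomorphic to $W/A$. Here $W$ is the normal space to the orbit inside $\Psi^{-1}(\alpha)$. It is a real subrepresentation of $\mathcal H$ of codimension
$$2+(L+2\nu)+3L\le8L .$$
Every real character of $A$ occurs $2\cdot2^{L-k}$ times in $\mathcal H$. Hence $W$ contains $V_m$ with $m=2^{L-k}-4L$.

If $m\le0$, the left side of (2) is negative. Otherwise a separating family of $q$ continuous invariants restricts to a map as in Proposition 3, with $\ell=L$. Therefore
$$q>(2-2^{-k})2^{L+1}-2^{k+4}L-4^{k+1}(kL+1).$$
Since $2^{k+4}\le2\cdot4^{k+1}$, this implies (2). ∎

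### C. Qudits

**Proposition 5.** *Fix $d\ge2$. The minimal number of polynomial, or continuous, invariants separating the LU classes of pure states in $(\mathbb C^d)^{\otimes L}$ is $\big(4-O(\sqrt L\,2^{-\sqrt L})\big)d^L$.*

*Proof.* The upper bound is obtained as in Section III A. For the lower bound, split the qudits into $k=\lfloor\sqrt L\rfloor\ge5$ blocks of sizes at least $k$. On each block take a state with generic positive amplitudes on the following strings:

- the zero string;
- all strings with exactly two nonzero entries, these entries being equal;
- $(a,a,a,a,a,0,\dots)$ for even $a\ge2$;
- $(a,a,a,1,0,\dots)$ for odd $a\ge3$.

Any two of these strings differ in at least two places. The one-qudit density matrices are thus diagonal, and by genericity they have simple spectra.

A stabilizing element therefore has factors $\mathrm{diag}(1,t_{j,1},\dots,t_{j,d-1})$. The first two kinds of strings give $t_{j,a}=t_a=\pm1$. The other two give $t_a=1$ for even $a$ and $t_a=t_1$ for odd $a$. So the stabilizer is generated by the tensor power of $\mathrm{diag}((-1)^a)$. On a block of size $b$, both eigenspaces of this operator have dimension at least $(d^b-1)/2$.

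The slice in the projective space at the product of these states consequently contains $V_m$, with $m=\lfloor2^{-k}d^L(1-kd^{-k})\rfloor-Ld^2$. Now apply (3) with $\ell=\lceil L\log_2d\rceil$. ∎

## V. The embedding dimension of $V_m/A$

### A. Drinfeld's ring

Put $n=k+1$ and $B=A\times\mathbb Z/2$. We write characters of $B$ additively. Choose a basis $\chi_1,\dots,\chi_n$ such that the first $k$ elements are a basis of the characters of $A$ and $\chi_n$ is the sign character of the last factor. Let
$$\Lambda_j=\chi_j+\mathrm{span}(\chi_1,\dots,\chi_{j-1}).$$

Let $E$ be Morava $E$-theory of height $n$ at the prime $2$. It is a commutative ring spectrum in the strict sense [17], and its homotopy is even and $2$-periodic. Its coefficient ring $O=E^0$ is the Lubin–Tate ring, which is complete regular local of dimension $n$, with residue field $\kappa=\overline{\mathbb F}_2$. Denote its formal group law by $F$.

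By Drinfeld [18, Prop. 4.3], the universal $O$-algebra $D$ carrying a full level-$2$ structure on $F$ has the following properties.

- **(D1)** $D$ is a complete regular local ring of dimension $n$ with residue field $\kappa$. It contains elements $x_\chi$, one for each character of $B$, with $x_0=0$ and $x_{\chi+\eta}=F(x_\chi,x_\eta)$. The elements $x_{\chi_1},\dots,x_{\chi_n}$ generate the maximal ideal $\mathfrak m$.
- **(D2)** The series $[2](X)=F(X,X)$ is a unit times $\prod_\chi(X-x_\chi)$. Comparing linear terms, $2$ is a unit times $\prod_{\chi\ne0}x_\chi$.
- **(D3)** Each linear automorphism $\phi$ of the character group induces an automorphism of $D$ with $x_\chi\mapsto x_{\phi(\chi)}$.

Define
$$r_j=\prod_{\chi\in\Lambda_j}x_\chi^m,\qquad a_j=(2^j-1)m .$$
A prime ideal containing $r_1,\dots,r_n$ contains $x_{\chi_1},x_{\chi_2},\dots$ in turn. So the $r_j$ form a system of parameters. Recall that in a regular local ring every system of parameters is a regular sequence, in any order and with any positive exponents.

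### B. The strategy for showing (3)

Put $t=k\ell+1$, $d_1=t$ and $d_j=4d_{j-1}+2t$. Then $d_n=t(5\cdot4^k-2)/3<2\cdot4^kt$. We need two facts.

**Lemma 6.** *If $f$ is as in Proposition 3 and $M=\lceil q/2\rceil$, then $x_{\chi_n}^M\in(r_1,\dots,r_n)$.*

**Lemma 7.** *If $d_n<(2^n-2)m$, then $x_{\chi_n}^{a_n-d_n}\notin(r_1,\dots,r_n)$.*

When Lemma 7 applies, we obtain $M\ge a_n-d_n+1$, and hence $q>2a_n-2d_n$. When it does not apply, $2a_n-2d_n\le2m<\dim_{\mathbb R}V_m\le q$ by invariance of domain. In both cases (3) follows.

### C. Proof of Lemma 6

Let $U_j$ be the sum of $m$ copies of each complex character in $\Lambda_j$. Then $U_1\oplus\dots\oplus U_k\subset V_m$, and $U_n=V_m\otimes\chi_n$. Consider the product of unit spheres
$$Y=S(U_1)\times\dots\times S(U_n).$$
We write its points as $(y,v)$, with $y\in\prod_{j\le k}S(U_j)\subset V_m$ and $v\in S(V_m)$.

For $1\ne g\in A$, let $j$ be the least index with $\chi_j(g)=-1$. Then $g$ acts as $-1$ on $U_j$, so $\|gy-y\|\ge2$. It follows that $y+v/2$ and $y-v/2$ are never in the same $A$-orbit. The map
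$$(y,v)\longmapsto f(y+v/2)-f(y-v/2)\in\mathbb R^q\subset\mathbb C^M$$
thus has no zeros. It is $A$-invariant and odd in $v$. Therefore the Euler class of $M$ copies of $\chi_n$ vanishes in $E^0(Y_{hB})$, where $Y_{hB}$ is the Borel construction.

We now transfer this relation to $D$. Regard $B$ as the $2$-torsion subgroup of $T=U(1)^n$. Lift each character to $T$ using exponents $0$ and $1$, so that $T$ acts on $Y$. The function spectrum $R=E^{BT_+}$ is an even commutative ring spectrum with $\pi_0R=O[[X_1,\dots,X_n]]$. The surjection $\pi_0R\to D$ given by $X_j\mapsto x_{\chi_j}$ sends the Euler class $\tilde r_j$ of $U_j$ to $r_j$.

The space $T/B$ is the product of the unit circles in the squares of the coordinate characters, and $Y_{hB}=(Y\times T/B)_{hT}$. The Gysin cofiber sequences for these $2n$ spheres give
$$E^{(Y_{hB})_+}\simeq\bigwedge_jR/\tilde r_j\;\wedge\;\bigwedge_jR/[2](X_j), \tag{4}$$
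where all smash products are over $R$.

The rings $\pi_0R$ and $D$ are regular of dimensions $2n$ and $n$. So the kernel of $\pi_0R\to D$ is generated by a regular sequence $g_1,\dots,g_n$. Put $\mathcal D=\bigwedge_jR/g_j$, so that $\pi_0\mathcal D=D$. Over an even commutative ring spectrum, the quotient by a non-zero-divisor has an associative unital product [19, Prop. 3.1]. Hence $\mathcal D$ has such a product too.

Since $[2](X_j)$ vanishes in $D$, the unit $R\to\mathcal D$ extends over each $R/[2](X_j)$. Multiplying these extensions gives a map $\bigwedge_jR/[2](X_j)\to\mathcal D$ under $R$. By (4) we obtain a homomorphism
$$E^0(Y_{hB})\longrightarrow\pi_0\Big(\bigwedge_jR/\tilde r_j\wedge\mathcal D\Big)=D/(r_1,\dots,r_n)$$
compatible with the maps from $\pi_0R$. The last equality holds because the $r_j$ form a regular sequence in $D$. The class $X_n^M$ is zero on the left, so $x_{\chi_n}^M$ is zero on the right. ∎

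### D. Proof of Lemma 7

We remove the characters one at a time, starting with $\chi_n$. Let $H_j=\mathrm{span}(\chi_{j+1},\dots,\chi_n)$. For $\chi\in\mathrm{span}(\chi_1,\dots,\chi_j)$ and $i\le j$, define
$$y^{(j)}_\chi=\prod_{h\in H_j}x_{\chi+h},\qquad r_i^{(j)}=\prod_{\chi\in\Lambda_i}\big(y_\chi^{(j)}\big)^m,\qquad z_j=y^{(j)}_{\chi_j}.$$
These products are modeled on Lubin's isogenies [20]. We use four of their properties.

**(P1)** *For $\eta\ne0$, the difference $y^{(j)}_{\chi+\eta}-y^{(j)}_\chi$ is a unit times $y^{(j)}_\eta$.*

In $\mathrm{gr}_{\mathfrak m}D=\kappa[\chi_1,\dots,\chi_n]$, the initial form of a nonzero $x_\chi$ is the linear form $\chi$. The elements $x_{\eta+h}$, $h\in H_j$, are therefore pairwise non-associate primes. Modulo any one of them, the two products in the difference have the same factors. So $y^{(j)}_\eta$ divides the difference.

The class of $y_\chi^{(j)}$ in degree $|H_j|$ is $\prod_{h\in H_j}(\chi+h)$, which is additive in $\chi$ in characteristic $2$. Thus the difference has the same initial form as $y_\eta^{(j)}$, and the quotient is a unit.

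**(P2)** *For $0\le i\le j$, the elements $r^{(j)}_1,\dots,r^{(j)}_i,z_{i+1},\dots,z_n$ form a system of parameters.*

A prime containing them contains $x_{\chi_n},\dots,x_{\chi_{i+1}}$ in turn, and then $x_{\chi_1},\dots,x_{\chi_i}$ in turn.

**(P3)** *We have $z_j^{a_j}\in(r_1^{(j)},\dots,r_j^{(j)})$.*

By (P1), for $\chi\in\Lambda_i$ the element $y_\chi^{(j)}$ is a $D$-linear combination of $y^{(j)}_{\chi_1},\dots,y^{(j)}_{\chi_i}$ whose last coefficient is a unit. Replace these generators by variables $Y_1,\dots,Y_j$. Then $r_i^{(j)}$ becomes a form of degree $2^{i-1}m$ in $Y_1,\dots,Y_i$, monic in $Y_i$ up to a unit. The graded quotient by these forms vanishes in degree $\sum_i2^{i-1}m=a_j$. Substituting back gives the claim.

**(P4)** *The number $2$ is a unit times $z_1\cdots z_n$.*

This is (D2), since each nonzero character occurs in exactly one $z_j$.

Put $I_j=(z_{j+1}^t,\dots,z_n^t)$, and consider the statements
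$$2^{(n-j)\ell}\,z_j^{\,a_j-d_j}\in\big(r_1^{(j)},\dots,r_j^{(j)}\big)+I_j. \tag{$*_j$}$$
The ratio $d_j/(2^j-2)$ increases for $j\ge2$. The hypothesis of the lemma therefore gives $d_j<(2^j-2)m=2a_{j-1}$ for $2\le j\le n$, and in particular $t<m$.

We must refute $(*_n)$. By (P4) and $t=k\ell+1$, statement $(*_1)$ reads
$$z_1^{m-1}z_2^{t-1}\cdots z_n^{t-1}\in(z_1^m,z_2^t,\dots,z_n^t).$$
This is false for a regular sequence. It is thus enough to show that $(*_j)$ implies $(*_{j-1})$ for $j\ge2$.

**Step 1.** Write $y=y^{(j)}$, $\sigma=\chi_j$, $z=z_j$, $a=a_{j-1}$ and $c=2^{(n-j)\ell}$. For $i<j$ put
$$\rho_i=\prod_{\chi\in\Lambda_i}y_\chi^m,\qquad\rho_i'=\prod_{\chi\in\Lambda_i}y_{\chi+\sigma}^m,\qquad\rho'=\prod_{i<j}\rho_i' .$$
Then $r_i^{(j)}=\rho_i$, $\;r_i^{(j-1)}=\rho_i\rho_i'$ and $r_j^{(j)}=z^m\rho'$. By (P2) we may cancel $z^m$ in $(*_j)$. This gives some $b\in D$ with
$$c\,z^{2a-d_j}-b\rho'\in(\rho_1,\dots,\rho_{j-1})+I_j. \tag{5}$$

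**Step 2.** Let
$$S=D\big/\big((\rho_1\rho_1',\dots,\rho_{j-1}\rho_{j-1}')+I_j\big).$$
By (P2), $z$ is not a zero divisor in $S$, so $S\subset S[1/z]$.

For $i<j$, the product $y_{\chi_i}y_{\chi_i+\sigma}=y^{(j-1)}_{\chi_i}$ is nilpotent in $S$, by the proof of (P3). By (P1), the difference of its two factors is a unit in $S[1/z]$. The Chinese remainder theorem therefore splits $S[1/z]$ according to which factor is nilpotent.

Doing this for all $i<j$, we obtain orthogonal idempotents $e_\varepsilon$ with sum $1$. They are indexed by the linear forms $\varepsilon$ on $\mathrm{span}(\chi_1,\dots,\chi_{j-1})$. By (P1), on the factor $e_\varepsilon S[1/z]$ every $y_{\chi+\varepsilon(\chi)\sigma}$ is nilpotent and every $y_{\chi+\varepsilon(\chi)\sigma+\sigma}$ is a unit.

On the factor with $\varepsilon=0$, all $\rho_i'$ are units, so all $\rho_i$ vanish. For $\varepsilon\ne0$, take the least $i$ with $\varepsilon(\chi_i)=1$. Then $\varepsilon=1$ on $\Lambda_i$, so on that factor $\rho_i$ is a unit and $\rho_i'=0$. Now (5) yields
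$$c\,z^{2a-d_j}e_0=b\rho'\in S.$$

**Step 3.** Consider the automorphism of the character group that sends $\chi_i$ to $\chi_i+\varepsilon(\chi_i)\sigma$ for $i<j$ and fixes $\chi_j,\dots,\chi_n$. By (D3) it acts on $D$. It fixes $z_j,\dots,z_n$ and each product $y_\chi y_{\chi+\sigma}$, so it acts on $S$, and it carries $e_0$ to $e_\varepsilon$. Hence $c\,z^{2a-d_j}e_\varepsilon\in S$ for every $\varepsilon$. In particular,
$$c\,z^{2a-d_j}e\in S,\qquad\text{where}\quad e=\sum_{\varepsilon(\chi_{j-1})=1}e_\varepsilon .$$

**Step 4.** Put $\xi=y_{\chi_{j-1}}$ and $\xi'=y_{\chi_{j-1}+\sigma}$. Then $\xi\xi'=z_{j-1}$, and $(\xi\xi')^a=0$ in $S$ by (P3). The difference $\xi'-\xi$ is a unit times $z$. Since $\xi$ is a unit on the factor $e$ and $\xi'$ is a unit on the factor $1-e$, we have $\xi'^{\,a}e=0$ and $\xi^a(1-e)=0$.

Moreover, $d_j=4d_{j-1}+2t<2a$ and $a<2^\ell$. Lemma 8 of the Appendix therefore applies with $s=d_{j-1}$. It gives
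$$2^\ell c\,z_{j-1}^{\,a-d_{j-1}}\in z^tS,$$
which is $(*_{j-1})$. ∎

This completes the proofs of Proposition 3 and Theorem 1.

## VI. Summary

For almost all one-qubit spectra, deciding LU equivalence of $L$-qubit pure states takes $2^{L+2}-O(L^22^{2L/3})$ invariants. This is twice the dimension found in [1], up to an exponentially small relative error. The factor two also holds for maximally mixed marginals, and for the unrestricted problem in every fixed local dimension. Allowing continuous invariants instead of polynomials does not lower it.

We have not found the exact value of $N(\alpha)$. Some spectra allow only a bounded number of admissible blocks, for instance those very close to a polygon facet. For these, Theorem 1 places the asymptotic ratio $N(\alpha)/\dim M_\alpha$ between $2-2^{-k}\ge3/2$ and $2$. Whether it can be smaller than $2$ remains open.

## Appendix: A divisibility lemma

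The proof uses an integral of the type familiar from Hermite's construction of Padé approximants.

**Lemma 8.** *Let $S$ be a commutative $\mathbb Z_{(2)}$-algebra, and let $a,s,t,\ell$ be positive integers with $2s+t<a<2^\ell$. Let $\xi,\xi',c\in S$, and assume that $\delta=\xi'-\xi$ is not a zero divisor. Let $e\in S[1/\delta]$ be an idempotent with $\xi'^{\,a}e=0$ and $\xi^a(1-e)=0$. If $c\,\delta^{2a-4s-2t}e\in S$, then $2^\ell c\,(\xi\xi')^{a-s}\in\delta^tS$.*

*Proof.* Put $\gamma=2s+t$, $\;\beta=a-\gamma-1\ge0$ and $\Theta(Z)=(Z(Z-1))^{a-s}$. Divide the integer polynomial $\Theta^{(\gamma+1)}/(\gamma+1)!$ by the monic polynomial $(Z(Z-1))^\beta$. Let $h\in\mathbb Z[Z]$ be the quotient; the remainder has degree less than $2\beta$. Define
$$J(Z)=(\gamma+1)\int_0^Z(Z-\tau)^\gamma\big(\tau(\tau-1)\big)^\beta h(\tau)\,d\tau .$$
Let $P(Z)$ be the same expression with upper limit $1$, and put $Q=\Theta-J$. These polynomials have the following properties.

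- $J$ is divisible by $Z^{\beta+\gamma+1}=Z^a$, and $J-P$ is divisible by $(Z-1)^a$.
- $\deg P\le\gamma$.
- $\deg Q\le2\beta+\gamma$, because $Q^{(\gamma+1)}/(\gamma+1)!$ is the remainder above.
- $2^\ell J$, $2^\ell P$ and $2^\ell Q$ lie in $\mathbb Z_{(2)}[Z]$. Indeed, the integrand has integer coefficients and degree less than $2a$ in $\tau$, so integration divides only by integers smaller than $2^{\ell+1}$.

Substitute $Z=-\xi/\delta$. Then $Z-1=-\xi'/\delta$ and $\Theta(Z)=(\xi\xi')^{a-s}/\delta^{2a-2s}$. We have $Z^a(1-e)=0$ and $(Z-1)^ae=0$, so $(2^\ell J)(Z)=(2^\ell P)(Z)\,e$. Multiplying the identity $2^\ell\Theta=2^\ell J+2^\ell Q$ by $c\,\delta^{2a-2s}$ gives
$$2^\ell c\,(\xi\xi')^{a-s}=\delta^t\,\big[\delta^\gamma(2^\ell P)(Z)\big]\big[c\,\delta^{2a-4s-2t}e\big]+c\,\delta^{t+2}\,\big[\delta^{2\beta+\gamma}(2^\ell Q)(Z)\big].$$
All three expressions in square brackets belong to $S$. ∎
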